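\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjectures}[equation]{Conjectures}
\newcommand\bG{{\mathbf G}}\newcommand\bP{{\mathbf P}}\newcommand\bU{{\mathbf U}}
\newcommand\bX{{\mathbf X}}\newcommand\bI{{\mathbf I}}\newcommand\bW{{\mathbf W}}
\newcommand\ba{{\mathbf a}}\newcommand\bb{{\mathbf b}}\newcommand\bc{{\mathbf c}}
\newcommand\bs{{\mathbf s}}\newcommand\bv{{\mathbf v}}\newcommand\bw{{\mathbf w}}
\newcommand\bpi{{\boldsymbol\pi}}\newcommand\bchi{{\boldsymbol\chi}}
\newcommand\cC{{\mathcal C}}\newcommand\cD{{\mathcal D}}\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}\newcommand\cO{{\mathcal O}}\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}\newcommand\cZ{{\mathcal Z}}
\newcommand\BZ{{\mathbb Z}}\newcommand\Qlbar{{\overline{\mathbb Q}_\ell}}
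\newcommand\inv{^{-1}}
\newcommand\tinf{t_{\inf}}\newcommand\tsup{t_{\sup}}
\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\RHom{RHom}\DeclareMathOperator\HH{HH}

\begin{document}
\title{A converse to the Brou\'e--Michel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric form of Brou\'e's conjecture requires the cohomology groups of
certain Deligne-Lusztig varieties, attached to periodic braids, to be disjoint.
We show that periodicity is forced. For a fixed power of an arbitrary braid,
we find the first and last degrees in which the unipotent family next to the
Steinberg character occurs: they are given by the two Garside translation
numbers of the braid. It follows, in the simply laced types, that a braid is
periodic if and only if the variety attached to this power has disjoint
cohomology groups. We also obtain a criterion in all types, and one for
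parabolic varieties.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which braids can have the cohomological behaviour required by
the geometric form of Brou\'e's abelian defect group conjecture.

Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_p$ whose
Weyl group $(W,S)$ is irreducible, and let $F$ be a split Frobenius
endomorphism. Let $B^+\subset B$ be the braid monoid and the braid group of $W$,
with length function $l$. Let $\bw_0$ lift the longest element, and put
$\bpi=\bw_0^2$ and $N=l(\bw_0)$. Each $\bb\in B^+$ defines a smooth
Deligne-Lusztig variety $\bX(\bb)$ of dimension $l(\bb)$, acted on by $\bG^F$.
Cohomology has coefficients in $\Qlbar$, where $\ell\ne p$. We call $\bb$
\emph{periodic} if $\bb^d=\bpi^k$ for some integers $d\ge1$ and $k$.

For a cohomology complex to induce a derived equivalence, as in \cite{Br}, its
cohomology groups must be \emph{disjoint}: no two of them may share an
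irreducible constituent. Brou\'e and Michel \cite{BM} conjectured disjointness
for roots of $\bpi$. Digne and Michel \cite[\S9]{DM} extended the conjecture to
parabolic varieties attached to periodic elements of ribbon categories.
Bonnaf\'e, Dudas and Rouquier \cite{BDR} proved it for $\bpi$ and in split type
$A$. Eteve \cite{Et} has recently proved it in all types, for suitable
representatives of the roots of $\bpi$ and of the non-extendable periodic
elements. In these results periodicity is a hypothesis. We go in the opposite
direction, which requires information on the cohomology for arbitrary braids.

For a unipotent character $\rho$, let $A_\rho$ be the degree of its generic
degree. The Steinberg character is the only one with $A_\rho=N$. Those with
$A_\rho=N-1$ form a family $\cF$, which contains the Alvis-Curtis dual of the
reflection character, and nothing else in types $A$, $D$ and $E$. Let
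$\tinf(\bb)$ and $\tsup(\bb)$ be the growth rates of the Garside infimum and
supremum of the powers of $\bb$ (see Section \ref{translation}).

\begin{theorem}\label{degrees}
There is an integer $M\ge1$, depending only on $W$, with the following
property. Let $\bb\in B^+$ and let $m$ be a positive multiple of $M$. Then the
least and the greatest integers $i$ such that $H^i_c(\bX(\bb^m))$ has a
constituent in $\cF$ are
$$m\,\bigl(l(\bb)+\tinf(\bb)\bigr)\qquad\text{and}\qquad
m\,\bigl(l(\bb)+\tsup(\bb)\bigr).$$
\end{theorem}

\begin{theorem}\label{converse}
For $\bb\in B^+$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\bb$ is periodic;
\item[(ii)] each family of unipotent characters meets at most one of the groups
$H^i_c(\bX(\bb^M))$;
\item[(iii)] the family $\cF$ meets at most one of these groups.
\end{enumerate}
If $W$ has type $A$, $D$ or $E$, they are also equivalent to:
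\begin{enumerate}
\item[(iv)] the groups $H^i_c(\bX(\bb^M))$ are disjoint.
\end{enumerate}
\end{theorem}

Theorem \ref{parabolic} is a counterpart for the parabolic varieties of
\cite{DM}. For a twisted group, the theorems apply to the power of $\bb F$ whose
Frobenius part is split.

These results have limits. They do not prove Brou\'e's conjecture or the
remaining conjectures of \cite{DM}. They concern a fixed power of $\bb$, and
not $\bb$ itself. Outside the simply laced types we obtain (ii) but not (iv).
Section \ref{conjectures} lists what we expect to be true beyond this.

The main point is a non-vanishing statement, which we obtain by expressing the
cohomology as a Hochschild homology. This is an instance of the categorical
trace of Frobenius, for which see \cite{GRV}. A simple object which reappears
as a quotient of its own image under a braid gives a non-zero trace, and the
Garside structure provides such an object. The idea of following simple objects
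along a normal decomposition is due to Brav and Thomas \cite{BT}; it also appears
in \cite{Je}, and has a linear ancestor in \cite{Kr}. Those papers show that an
action is faithful, whereas we need the extreme term to survive in the trace.
In type $A$, Hochschild homology of braid bimodules has been related to link
homology in \cite{AGW}, and \cite{BG} uses link homology to detect the trivial
braid.

The first part contains the arguments on braid monoids. The second part applies
them to Deligne-Lusztig varieties.

\part*{I. Braid monoids}

\section{Translation numbers}\label{translation}

Let $\bW\subset B^+$ be the canonical lift of $W$, and write $\bw\in\bW$ for
the lift of $w$. An element $s\in S$ is a \emph{left descent} of $w$ if
$l(sw)<l(w)$, and a \emph{right descent} if $l(ws)<l(w)$. For $\bb\in B^+$, let
$\alpha(\bb)$ be its greatest left-divisor in $\bW$. We have
$\alpha(\bb\bc)=\alpha(\bb\,\alpha(\bc))$, see \cite[\S\S2, 5]{DM}. If
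$\alpha(\bw\bc)=\bw$, the maximality of $\bw$ shows that
\begin{equation}\label{normal}
\text{every $s\in S$ such that $\bs$ left-divides $\bc$ is a right descent of $w$.}
\end{equation}

For $\bb\in B$, let $\inf(\bb)$ be the greatest $k$ with
$\bw_0^{-k}\bb\in B^+$, and $\sup(\bb)$ the least $k$ with
$\bb\inv\bw_0^k\in B^+$. Put
$$\tinf(\bb)=\lim_{n\to\infty}\frac{\inf(\bb^n)}n,\qquad
\tsup(\bb)=\lim_{n\to\infty}\frac{\sup(\bb^n)}n.$$
These limits exist and are invariant under conjugation. Let $\bb\mapsto\bar\bb$
be the automorphism of $B$ which inverts each generator. It is the composite of
inversion with the reversal of words, so $\tinf(\bar\bb)=-\tsup(\bb)$.

\begin{theorem}[Lee and Lee \cite{LL1,LL2}]\label{Lee}
The numbers $\tinf(\bb)$ and $\tsup(\bb)$ are rational, with denominators at
most $N$. The maximum of $\inf$ on the conjugacy class of $\bb$ is
$\lfloor\tinf(\bb)\rfloor$.
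\end{theorem}

Throughout the paper we put $e=2\cdot N!$.

\begin{lemma}\label{reduction}
Let $\bb\in B$, and let $k$ be the integer $e\,\tinf(\bb)/2$.
\begin{enumerate}
\item[(i)] $\bb^e$ is conjugate to $\bpi^k\bc$, where $\bc\in B^+$ and no power
of $\bc$ is divisible by $\bw_0$.
\item[(ii)] $\bb$ is periodic if and only if $\tinf(\bb)=\tsup(\bb)$. In that
case $\bb^e=\bpi^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{Lee} some conjugate of $\bb^e$ has infimum $2k$. Write it as
$\bpi^k\bc$. Then $\bc\in B^+$ and $\tinf(\bc)=0$. If $\bw_0$ divided $\bc^n$,
we would have $\tinf(\bc)\ge1/n$. This proves (i).

If $\bb^d=\bpi^h$, both translation numbers are $2h/d$. Conversely, we always
have $N\tinf(\bb)\le l(\bb)\le N\tsup(\bb)$. If the two numbers agree, then
$l(\bc)=e\,l(\bb)-2Nk=0$. Thus $\bc=1$, and $\bb^e=\bpi^k$ since $\bpi$ is
central.
\end{proof}

\section{Recurrent simple objects}\label{recurrent}

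In this section $\cC$ is an abelian category whose objects have finite length,
with a finite number $u$ of simple objects up to isomorphism. We are given a
surjective map $L\mapsto s(L)$ from the simple objects to $S$. For each
$\bb\in B^+$ we are given an endofunctor $T_\bb$ with a right adjoint $R_\bb$;
in particular $T_\bb$ is right exact. We assume that $T_1\simeq\mathrm{Id}$ and
$T_{\bb\bc}\simeq T_\bc T_\bb$, and that the following hold for each simple
object $L$ and each $w\in W$.
\begin{itemize}
\item[(a)] $R_\bs L=0$ for $s=s(L)$.
\item[(b)] $T_\bw L\ne0$ if $s(L)$ is not a left descent of $w$.
\item[(c)] $R_\bw L\ne0$ if $s(L)$ is not a right descent of $w$.
\end{itemize}

\begin{lemma}\label{survive}
Let $L$ be a simple object.
\begin{enumerate}
\item[(i)] $L$ is a quotient of an object of the form $T_\bw X$ if and only if
$s(L)$ is not a right descent of $w$.
\item[(ii)] If the lift of $s(L)$ does not left-divide $\bc\in B^+$, then
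$T_\bc L\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=s(L)$ is a right descent of $w$, write $\bw=\bw'\bs$. By (a) we have
$\Hom(T_\bw X,L)=\Hom(T_{\bw'}X,R_\bs L)=0$. Otherwise $R_\bw L\ne0$ by (c), so
the counit $T_\bw R_\bw L\to L$ is non-zero, hence onto. This proves (i).

We prove (ii) by induction on $l(\bc)$, the case $\bc=1$ being clear. Write
$\bc=\bw\bc'$ with $\bw=\alpha(\bc)$. By (b) the object $T_\bw L$ is non-zero.
Let $L'$ be a simple quotient of it. By (i) and \eqref{normal}, the lift of
$s(L')$ does not left-divide $\bc'$. Hence $T_{\bc'}L'\ne0$, and this object is
a quotient of $T_{\bc'}T_\bw L\simeq T_\bc L$.
\end{proof}

\begin{proposition}\label{cycle}
Let $\bb\in B^+$ have no power divisible by $\bw_0$. Then there are a conjugate
$\bc\in B^+$ of $\bb$ and a simple object $L$ such that $L$ is a quotient of
$T_{\bc^n}L$ for every positive multiple $n$ of $u!$.
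\end{proposition}

\begin{proof}
Each of the elements $\alpha(\bb^n)$ left-divides the next, so they are equal
to some $\bw\in\bW$ for large $n$. By assumption $\bw\ne\bw_0$. The identity
$\alpha(\bb^{n+1})=\alpha(\bb\,\alpha(\bb^n))$ gives $\alpha(\bb\bw)=\bw$. We
may thus write
$$\bb\bw=\bw\bc\quad\text{with $\bc\in B^+$ and $\alpha(\bw\bc)=\bw$.}$$
Let $\Sigma$ be the set of simple objects $L$ such that $s(L)$ is not a right
descent of $w$. It is not empty, since $w\ne w_0$ and $L\mapsto s(L)$ is
surjective.

We claim that for $L\in\Sigma$ the object $T_\bc L$ has a quotient in $\Sigma$.
It is non-zero by \eqref{normal} and Lemma \ref{survive}(ii). By Lemma
\ref{survive}(i), $L$ is a quotient of some $T_\bw X$. So $T_\bc L$ is a
quotient of
$$T_\bc T_\bw X\simeq T_{\bw\bc}X=T_{\bb\bw}X\simeq T_\bw(T_\bb X).$$
By Lemma \ref{survive}(i) again, all its simple quotients lie in $\Sigma$. This
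proves the claim.

We obtain a sequence $L_0,L_1,\dots$ in $\Sigma$ with epimorphisms
$T_\bc L_i\to L_{i+1}$. Some object $L$ occurs twice in it, at a distance
$d\le u$. By right exactness $L$ is a quotient of $T_{\bc^d}L$, and then of
$T_{\bc^n}L$ for every positive multiple $n$ of $d$.
\end{proof}

\part*{II. Deligne-Lusztig varieties}

\section{Cohomology and traces}\label{traces}

\subsection*{Cohomology attached to the braid group}
Let $\mathcal B$ be the flag variety of $\bG$. As in \cite[\S1]{BDR}, each
$\bb\in B$ defines an equivariant complex $\Delta(\bb)$ on
$\mathcal B\times\mathcal B$, and products of braids correspond to
convolutions. For a unipotent character $\rho$, let $h^j_\rho(\bb)$ be the
multiplicity of $\rho$ in the cohomology in degree $j-N$ of the restriction of
$\Delta(\bb)$ to the graph of $F$. By \cite[3.1]{BDR},
$$h^j_\rho(\bb)=\bigl\langle\rho,\,H_c^{l(\bb)+j}(\bX(\bb))\bigr\rangle
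\qquad\text{for }\bb\in B^+.$$

\begin{proposition}\label{known}
Let $\bb\in B$.
\begin{enumerate}
\item[(i)] $h^j_\rho(\bb)$ depends only on the conjugacy class of $\bb$.
\item[(ii)] $h^j_\rho(\bpi\bb)=h_\rho^{\,j-2(N-A_\rho)}(\bb)$.
\item[(iii)] If $\bb\in B^+$, then $h^j_\rho(\bb)=0$ for $j<0$.
\item[(iv)] $h^j_\rho(\bar\bb)=h^{-j}_{\rho^*}(\bb)$, where $\rho^*$ is the
contragredient of $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from \cite[2.4]{BDR}. Assertion (ii) is
\cite[Theorem B]{BDR}. It holds for all $\bb\in B$: the functor computing the
cohomology has a right adjoint, and by \cite[1.3 and 2.1]{BDR} convolution with
$\Delta(\bpi)$ shifts the value of this adjoint on $\rho$. Assertion (iii) is
the vanishing of the cohomology below the dimension, see \cite{DMR} or
\cite[\S7]{DM}.

For $\bb\in B^+$, the complex $\Delta(\bar\bb)$ computes the cohomology of
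$\bX(\bb)$ without supports \cite[\S1.2 and 3.1]{BDR}, so (iv) is Poincar\'e
duality. The general case follows from (ii), since $\bar\bpi=\bpi\inv$ and
$A_{\rho^*}=A_\rho$.
\end{proof}

\subsection*{A trace formula}
Fix an $F$-stable Borel subgroup, with unipotent radical $\bU$, and a parabolic
subgroup $\bP$ containing it. Consider the stack
$$\cY=[\bU\backslash\bG/\bP]=[\bG\backslash(\bG/\bU\times\bG/\bP)].$$
The category $\cD=D^b_c(\cY)$ consists of the complexes on $\bG/\bP$ which are
constructible for the Schubert stratification. Let $\cP\subset\cD$ be the
category of perverse sheaves. By \cite[\S3]{BGS}, $\cP$ is the category of
finite-dimensional modules over a basic finite-dimensional algebra $A$ of
finite global dimension, and $\cD\simeq D^b(\cP)$. We use the usual dg
enhancements of these categories. If an endofunctor $\Phi$ of $\cD$ is given by
a complex $K$ of $A$-bimodules, we write
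$\HH(\Phi)=A\otimes^L_{A\otimes A^{\mathrm{op}}}K$ for its Hochschild complex.

\begin{lemma}\label{kernel}
Let $\cK\in D^b_c(\cY\times\cY)$, let
$\Phi(X)=p_{1!}(\cK\otimes p_2^*X)$, and let $\delta$ be the diagonal of $\cY$.
\begin{enumerate}
\item[(i)] $\Phi$ is given by a complex of bimodules, and
$\HH(\Phi)\simeq R\Gamma_c(\cY,\delta^*\cK)$.
\item[(ii)] If $\Phi$ is an equivalence, then $\HH(\Phi\inv)$ is dual to
$\HH(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple perverse sheaves on $\cY\times\cY$ are external products, so the
K\"unneth formula gives $D^b_c(\cY\times\cY)\simeq\cD\otimes\cD$. The complex
$R\Gamma_c(\cY,X'\otimes X)$ is dual to $\RHom(X,\mathbb DX')$. This pairing
therefore identifies the second factor $\cD$ with the derived category of right
$A$-modules, and it becomes $X'\otimes^L_AX$. Kernels are thereby identified
with complexes of bimodules. For $\cK=X\boxtimes X'$, both sides of the formula
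in (i) are $X'\otimes^L_AX$, functorially in $X$ and $X'$. Both sides are dg
functors of $\cK$, and external products generate, whence (i).

For (ii), put $A^e=A\otimes A^{\mathrm{op}}$, and let $K$ give $\Phi$. As $A$
has finite global dimension, it is a perfect $A^e$-module, and
$A^!=\RHom_{A^e}(A,A^e)$ is inverse to the linear dual $A^*$. Thus the dual of
$\HH(\Phi)$ is
\begin{align*}
\RHom_{A^e}(K,A^*)&\simeq\RHom_{A^e}(A,K\inv\otimes^L_AA^*)\\
&\simeq A\otimes^L_{A^e}(K\inv\otimes^L_AA^*\otimes^L_AA^!)
\simeq\HH(\Phi\inv).\qedhere
\end{align*}
\end{proof}

For $\bb\in B^+$, let $\tilde\cO(\bb)$ be the variety over
$\bG/\bU\times\bG/\bU$ defined in \cite[\S7]{DM} (with $\bI=\emptyset$). Let
$\tilde\bX(\bb)$ be its intersection with the graph of $F$. The stack
$\cZ=[\bG\backslash(\tilde\cO(\bb)\times\bG/\bP)]$ has two projections $p'$ and
$p''$ to $\cY$. Put
$$\Delta_\bb=p'_!\,p''^*[l(\bb)]:\cD\to\cD.$$
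These are the usual Radon transforms. They are equivalences, and
$\Delta_{\bb\bc}\simeq\Delta_\bb\Delta_\bc$. On complexes pulled back from
$[\bG\backslash(\mathcal B\times\bG/\bP)]$, and in particular on the simple
objects of $\cP$, base change shows that $\Delta_\bb$ is convolution with
$\Delta(\bb)$. The inverse equivalences $F_!$ and $F^*$ of $\cD$ preserve $\cP$.
They fix each simple object, since $F$ is split.

\begin{proposition}\label{trace}
For $\bb\in B^+$ we have
$H^j\bigl(\HH(\Delta_\bb F_!)\bigr)\simeq H_c^{l(\bb)+j}(\bX(\bb))^{\bP^F}$.
\end{proposition}

\begin{proof}
By base change, the kernel of $\Delta_\bb F_!$ is the direct image with compact
supports of $\Qlbar[l(\bb)]$ from the fibre product of $p'':\cZ\to\cY$ and
$F:\cY\to\cY$. By Lemma \ref{kernel}(i), $\HH(\Delta_\bb F_!)[-l(\bb)]$ is thus
the cohomology with compact supports of the stack of points $z$ of $\cZ$
equipped with an isomorphism $p''(z)\simeq F(p'(z))$. By Lang's theorem this
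stack is
$$[\bG^F\backslash(\tilde\bX(\bb)\times(\bG/\bP)^F)]
=[\bP^F\backslash\tilde\bX(\bb)].$$
Its cohomology is $H^*_c(\tilde\bX(\bb))^{\bP^F}$.

The variety $\tilde\bX(\bb)$ is a torsor over $\bX(\bb)$ under a finite torus.
It is an ordinary Deligne-Lusztig variety for a restriction of scalars of $\bG$
\cite[\S7]{DM}. By \cite[6.2]{DL}, the part of its cohomology on which the
torus acts through a non-trivial character has no unipotent constituent, and so
has no non-zero $\bP^F$-fixed vector. We may therefore replace $\tilde\bX(\bb)$
by $\bX(\bb)$.
\end{proof}

\section{The extreme degrees}\label{extreme}

Fix $t\in S$, and take for $\bP$ the minimal parabolic subgroup of type $t$.
The simple objects of $\cP$ are the intersection complexes $L_w$, indexed by the
elements $w$ of which $t$ is a right descent. We write $H^i$ for the perverse
cohomology functors of $\cD$.

\subsection*{The subregular quotient}
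The complex $\Delta_\bs L_w$ is $L_w[-1]$ if $s$ is a left descent of $w$, and
is perverse otherwise. Hence every $\Delta_\bb$ with $\bb\in B^+$ is left
$t$-exact, and its inverse is right $t$-exact. The functor
$T_\bb=H^0\Delta_\bb\inv$ on $\cP$ is therefore left adjoint to
$R_\bb=H^0\Delta_\bb$, and $T_{\bb\bc}\simeq T_\bc T_\bb$.

Each $w$ indexing a simple object has a left descent $s$, and $\bs$
right-divides $\bw_0$. It follows that
\begin{equation}\label{amplitude}
\text{$\Delta_{\bw_0}[1]$ is left $t$-exact, and $\Delta_{\bw_0}\inv[-1]$ is
right $t$-exact.}
\end{equation}

Let $\Gamma$ be the set of elements $w\ne1$ which have a unique reduced
expression. It is the two-sided cell containing $S$, and its $a$-invariant is
$1$, see \cite[\S3]{Lu}. Every other cell except $\{1\}$ lies strictly below
it. Let $\cP'$ be the Serre subcategory of $\cP$ generated by the $L_w$ with
$w\notin\Gamma$, and put $\cC=\cP/\cP'$. The functors $H^i\Delta_\bb^{\pm1}$
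preserve $\cP'$ \cite[\S1.4]{BDR}. By the long exact sequences they induce
functors on $\cC$, and $T_\bb$ remains left adjoint to $R_\bb$.

By a theorem of Bezrukavnikov, Finkelberg and Ostrik (\cite[4.3]{BFO}, see
\cite[1.1]{BDR}), convolution with $\Delta(\bpi)$ is the shift $[-2a]$ on the
subquotient attached to a cell of $a$-invariant $a$. Thus for each simple
object $L$ of $\cC$ we have
\begin{equation}\label{twist}
H^2\Delta_\bpi L\simeq L\simeq H^{-2}\Delta_\bpi\inv L\qquad\text{in }\cC.
\end{equation}
An element $w\in\Gamma$ has exactly one left descent, which we denote by
$s(L_w)$.

\begin{lemma}\label{axioms}
The category $\cC$, with the map $L\mapsto s(L)$ and the functors $T_\bb$ and
$R_\bb$, satisfies the assumptions of Section \ref{recurrent}.
\end{lemma}

\begin{proof}
For $s\in S$, the product of the reflections along the path from $s$ to $t$ in
the Coxeter graph lies in $\Gamma$. So $L\mapsto s(L)$ is surjective. Let $L$
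be simple and put $s=s(L)$. Property (a) follows from $\Delta_\bs L=L[-1]$.

By \eqref{amplitude}, the square of the functor $H^{-1}\Delta_{\bw_0}\inv$ is
$H^{-2}\Delta_\bpi\inv$, and the square of $H^1\Delta_{\bw_0}$ is
$H^2\Delta_\bpi$. By \eqref{twist}, neither functor kills $L$ in $\cC$.

If $s$ is not a left descent of $w$, we can write $\bw_0=\bs\bw\bw'$. Then
$\Delta_{\bw_0}\inv L=\Delta_{\bw'}\inv\Delta_\bw\inv L[1]$, so that
$T_{\bw'}T_\bw L=H^{-1}\Delta_{\bw_0}\inv L\ne0$. This gives (b). If $s$ is not
a right descent of $w$, we can write $\bw_0=\bw'\bw\bs$. Then
$R_{\bw'}R_\bw L=H^1\Delta_{\bw_0}L\ne0$, which gives (c).
\end{proof}

\subsection*{Non-vanishing}
Let $u$ be the number of simple objects of $\cC$.

\begin{proposition}\label{nonzero}
Let $\bb\in B^+$ have no power divisible by $\bw_0$, and let $n$ be a positive
multiple of $u!$. Then $h^0_\rho(\bb^n)\ne0$ for some $\rho\in\cF$.
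\end{proposition}

\begin{proof}
By Propositions \ref{cycle} and \ref{known}(i), we may assume that there is a
simple object $L$ of $\cC$ which is a quotient of $T_{\bb^n}L$. We multiply by
$\bpi$, which will separate $\cF$ from the other families, and put
$\Phi=\Delta_{\bpi\bb^n}F_!$.

By \eqref{amplitude}, the functor $\Phi\inv[-2]$ is right $t$-exact. Hence
$H^{-2}\Phi\inv=E\otimes_A-$ for a bimodule $E$, and
$$H^{-2}\bigl(\HH(\Phi\inv)\bigr)=E/[A,E].$$
We show that this space is non-zero.

The functor $E\otimes_A-$ is $F^*\circ T_{\bb^n}\circ H^{-2}\Delta_\bpi\inv$.
It preserves $\cP'$, and by \eqref{twist} there is a non-zero morphism
$E\otimes_AL\to L$ in $\cC$. Let $\varepsilon\in A$ be an idempotent such that
$\cP'$ consists of the modules killed by $\varepsilon$. The quotient functor is
then $X\mapsto\varepsilon X$. Let $L^+$ be the image of $L$ under its right
adjoint. As $A$ is basic, $\varepsilon L^+$ is a line. It is equal to $fL^+$,
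where $f\in\varepsilon A\varepsilon$ is a primitive idempotent attached to $L$.
By adjunction we obtain a morphism of $A$-modules
$$v:E\otimes_AL^+\to L^+\qquad\text{with }\varepsilon v\ne0.$$
For $y\in E$, let $\tau(y)$ be the trace of the linear endomorphism
$x\mapsto v(y\otimes x)$ of $L^+$. Then $\tau(ay)=\tau(ya)$ for all $a\in A$.

Since $L^+/AfL^+$ lies in $\cP'$, so does its tensor product with $E$. Therefore
$\varepsilon E\otimes_AL^+$ is spanned by tensors $y\otimes x$ with
$x\in fL^+$. We can thus find $y\in fEf$ such that $v(y\otimes-)$ is non-zero
on the line $fL^+$. This endomorphism takes its values in that line, so
$\tau(y)\ne0$. Hence $E/[A,E]\ne0$.

By Lemma \ref{kernel}(ii) and Proposition \ref{trace}, there is a character
$\rho$ with non-zero $\bP^F$-fixed vectors such that
$h^2_\rho(\bpi\bb^n)\ne0$. It is not the Steinberg character, so
$N-A_\rho\ge1$. By Proposition \ref{known}(ii) we have
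$h_\rho^{2-2(N-A_\rho)}(\bb^n)\ne0$. Proposition \ref{known}(iii) now forces
$N-A_\rho=1$.
\end{proof}

We put $M=e\cdot u!$. Theorem \ref{degrees} is the case $\bb\in B^+$ of the
following statement.

\begin{theorem}\label{general}
Let $\bb\in B$ and let $m$ be a positive multiple of $M$. The least and the
greatest integers $j$ such that $h^j_\rho(\bb^m)\ne0$ for some $\rho\in\cF$ are
$m\,\tinf(\bb)$ and $m\,\tsup(\bb)$.
\end{theorem}

\begin{proof}
Write $m=en$, and take $k$ and $\bc$ as in Lemma \ref{reduction}(i). Then
$\bb^m$ is conjugate to $\bpi^{kn}\bc^n$. For $\rho\in\cF$, Proposition
\ref{known}(i) and (ii) give
$$h^j_\rho(\bb^m)=h_\rho^{\,j-2kn}(\bc^n).$$
By Proposition \ref{known}(iii) this vanishes for $j<2kn$. By Proposition
\ref{nonzero} it is non-zero for $j=2kn$ and some $\rho\in\cF$. As
$2kn=m\,\tinf(\bb)$, this determines the least degree.

The greatest degree is obtained by applying this to $\bar\bb$. Indeed $\cF$ is
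stable under $\rho\mapsto\rho^*$, so Proposition \ref{known}(iv) applies, and
$\tinf(\bar\bb)=-\tsup(\bb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $\bb$ is periodic, then $\bb^M=\bpi^k$ for some $k$, by Lemma
\ref{reduction}(ii). Since $\bX(1)$ is finite, Proposition \ref{known}(ii)
shows that $h^j_\rho(\bb^M)=0$ unless $j=2k(N-A_\rho)$. As $A_\rho$ is constant
on families, (ii) follows. Clearly (ii) implies (iii) and (iv). When $\cF$ has a
single element, (iv) implies (iii). Finally (iii) gives
$\tinf(\bb)=\tsup(\bb)$ by Theorem \ref{degrees}, and then (i) by Lemma
\ref{reduction}(ii).
\end{proof}

\section{Parabolic varieties}

In this section $W$ has type $A$, $D$ or $E$, and $\rho$ is the unique element
of $\cF$. Let $I\subsetneq S$, with lift $\bI\subset B^+$. Let $B_\bI^+$ be the
submonoid generated by $\bI$, and $\bpi_\bI$ its full twist.

An endomorphism of $\bI$ in the ribbon category of \cite[\S5]{DM} is an element
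$\bb\in B^+$ which normalizes $\bI$ and is \emph{$\bI$-reduced}, that is,
left-divisible by no element of $\bI$. These elements form a monoid, which
contains $\bpi/\bpi_\bI$. Each of them defines a variety $\bX(\bI,\bb)$,
carrying a sheaf $\bchi$ for each irreducible character $\chi$ of the
corresponding finite Levi subgroup \cite[\S7]{DM}.

\begin{theorem}\label{parabolic}
Let $\bb$ be an endomorphism of $\bI$ in the ribbon category, and put
$m=|W|\,eM$. Assume that for each unipotent character $\chi$ in the principal
series the groups $H^i_c(\bX(\bI,\bb^m),\bchi)$ are disjoint. Then
$\bb^d=(\bpi/\bpi_\bI)^h$ for some $d\ge1$ and $h\ge0$.
\end{theorem}

\begin{proof}
The element $\ba=\bb^{|W|}$ has trivial image in $W$, hence centralizes $\bI$.
Put $n=eM$, so that $\bb^m=\ba^n$. Let $I_1,\dots,I_r$ be the connected
components of $I$. For $k\in\BZ^r$ put $\bpi^{(k)}=\prod_c\bpi_{\bI_c}^{k_c}$.
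A principal series unipotent character $\chi$ of the Levi subgroup has one
factor $\chi_c$ for each component. Let $a(\chi)\in\mathbb N^r$ have
coordinates $l(w_{I_c})-A_{\chi_c}$, where $w_{I_c}$ is the longest element of
$W_{I_c}$. For $\bc\in B$ put $P(\bc)=\sum_jh^j_\rho(\bc)x^j$.

We first show that for all $k\in\BZ^r$
\begin{equation}\label{kunneth}
P(\ba^n\bpi^{(k)})=\sum_\chi P_\chi\,x^{2\langle k,a(\chi)\rangle},
\end{equation}
where $P_\chi$ is a positive multiple of
$\sum_j\langle\rho,H_c^{l(\ba^n)+j}(\bX(\bI,\ba^n),\bchi)\rangle x^j$.

Suppose that all $k_c\ge0$. By \cite[\S7]{DM}, the variety
$\bX(\bpi^{(k)}\ba^n)$ is the product of $\tilde\bX(\bI,\ba^n)$ with the
Deligne-Lusztig variety of $\bpi^{(k)}$ in the Levi subgroup, taken over the
finite Levi subgroup. The cohomology of the second factor is given by
Proposition \ref{known}(ii), applied to each component. The K\"unneth formula
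then gives \eqref{kunneth}.

Now apply the same argument to $\ba^n(\bpi/\bpi_\bI)^h$, for $h\ge0$, and use
Proposition \ref{known}(ii) for $\bG$. We find that on the orthant where all
$k_c\ge-h$, the left side of \eqref{kunneth} is a linear combination of the
functions $k\mapsto x^{2\langle k,a\rangle}$ with $a\in\mathbb N^r$, with
coefficients in $\BZ[x^{\pm1}]$. These functions are linearly independent on
$\mathbb N^r$, so the coefficients do not depend on $h$. This proves
\eqref{kunneth}.

From now on we consider only those $\chi$ for which $P_\chi\ne0$. By
assumption $P_\chi$ is then a multiple of a monomial $x^{j_\chi}$. Theorem
\ref{general}, applied to $\ba\bpi^{(k)}$ and the exponent $n$, gives
\begin{equation}\label{top}
\max_\chi\bigl(j_\chi+2n\langle k,a(\chi)\rangle\bigr)
=n\,\tsup(\ba\bpi^{(k)}).
\end{equation}
For $k=(h,\dots,h)$ with $h\ge0$, the right side is at most
$n\,\tsup(\ba)+2nh$. Letting $h$ grow, we see that each $a(\chi)$ is zero or a
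standard basis vector. As the components of $I$ are simply laced, $\chi$ is
then determined by $a(\chi)$.

It follows that any given $\chi$ realizes the maximum in \eqref{top} for a
suitable $k$. By Theorem \ref{Lee}, the right side of \eqref{top} is a multiple
of $n/N!=2M$. Hence every $j_\chi$ is a multiple of $2M$, and we can choose
$k\in\BZ^r$ such that $j_\chi+2M\langle k,a(\chi)\rangle$ is independent of
$\chi$.

Put $\bc=\ba^e\bpi^{(k)}$. By \eqref{kunneth}, $P(\bc^M)$ is a multiple of a
monomial. Theorem \ref{general} and Lemma \ref{reduction}(ii) show that
$\bc^e=\bpi^h$ for some $h\in\BZ$. With $d=|W|e^2$, we can rewrite this as
$$\bv\,\bb^d=\bv'(\bpi/\bpi_\bI)^h\qquad\text{for some }\bv,\bv'\in B_\bI^+.$$
If $\bb'$ is $\bI$-reduced, the greatest left-divisor of $\bv\bb'$ in $B_\bI^+$
is $\bv$. If $h<0$, this would give $\bb^d(\bpi/\bpi_\bI)^{-h}=1$, which is
impossible since $I\ne S$. So $h\ge0$. The same remark now gives $\bv=\bv'$,
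and $\bb^d=(\bpi/\bpi_\bI)^h$.
\end{proof}

\section{Conjectures}\label{conjectures}

Theorem \ref{degrees} cannot hold for $m=1$, since the translation numbers need
not be integers. We expect, but have not proved, the following refinements of
its consequences.

\begin{conjectures}
\begin{enumerate}
\item[(i)] In Theorem \ref{converse}, condition \textup{(iv)} implies
periodicity in all types.
\item[(ii)] In Theorem \ref{parabolic} it is enough to assume disjointness for
the constant sheaf, after enlarging $m$ if necessary.
\item[(iii)] If $\bb\in B^+$ has trivial image in $W$ and the groups
$H^i_c(\bX(\bb))$ are disjoint, then $\bb$ is a power of $\bpi$.
\end{enumerate}
\end{conjectures}

Theorem \ref{converse} proves (iii) in the simply laced types when $\bb$ is the
$M$-th power of a positive braid.

\end{document}
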